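\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsfonts, amsmath, amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Sharp Delay Thresholds for Global Convergence in Spatially Distributed Electric Vehicle Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a fluid model in which electric vehicles choose selfishly among charging stations, according to travel and waiting times. Paganini and Ferragut proved that its trajectories converge to the solution of a convex program, provided that vehicles join a queue at the instant they choose it, depart at a rate proportional to the queue, and follow a logit rule. We remove these three restrictions. When drivers act on outdated waiting times, convergence is governed by a dimensionless product $\Gamma$ of delay and feedback gain. For every network and arbitrary heterogeneous delays, we prove global convergence if $\Gamma<\pi$ and sojourn times are exponential, and if $\Gamma<1$ for any sojourn distributions with finite mean. Both constants are optimal: above them, two stations can already oscillate forever. When drivers act on the waiting time they will find on arrival, convergence holds for all travel times and sojourn distributions, even under discontinuous routing. It is exponentially fast for Lipschitz routing and light-tailed sojourn times, and elastic demand is covered. The proofs combine primal and dual dissipation identities with an explicit pair of frequency-domain multipliers.
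\end{abstract}

\section{Introduction}\label{sec.intro}

Since the work of Beckmann, McGuire and Winsten \cite{beckmann}, equilibria of selfish users in a congested network have been described by convex programs. Whether the users reach such an equilibrium is a separate question, and it becomes delicate when decisions take effect after a delay. Internet congestion control shows the usual pattern. Linearization gives tight \emph{local} conditions for arbitrary networks \cite{pdl}, while \emph{global} results tend to need a simple topology \cite{peetlall} or more restrictive conditions \cite{ying}.

Paganini and Ferragut \cite{PF} brought this viewpoint to public Electric Vehicle (EV) charging. Their drivers appear at different locations, select a station by comparing travel plus waiting times, and leave when a sojourn time expires. Their main results \cite[Theorems 7 and 12]{PF} state that, for rigid and for elastic demand, the fluid dynamics converge globally to the optimum of a regularized transport problem. No rate is given.

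Three simplifications underlie those theorems. First, travel time enters the drivers' costs but not the queue dynamics; \cite[Remark 1]{PF} notes that including it would make the convergence analysis much harder. Second, departures are proportional to occupation, which during transients amounts to exponential sojourn times. Third, the choice of the best station is smoothed into a logit rule.

The closest later and parallel work concerns load balancing. For infinite-server queues with logit choice and delayed information, stability boundaries and Hopf bifurcations have been computed by linearization in symmetric or nearly symmetric systems \cite{pender,doldo}, most recently for delays in executing the decision \cite{abe}. For bipartite networks with heterogeneous latencies, \cite{bmw} proves local stability of a gradient routing algorithm, and \cite{dlb} obtains global guarantees by Lyapunov's method. There, routing probabilities move gradually, with a step size set by the operator; our drivers respond at once. Non-exponential timing has been studied in population games with Erlang revision clocks \cite{kara}. Finally, for a scalar loop made of a first-order plant, a delay and one slope-restricted nonlinearity, the linear stability margin is known to be a global one \cite{zhang}. That result does not cover a charging network, which has two multivariable nonlinearities in the loop and a different delay on each route. To our knowledge, no sharp global threshold was known for such networks.

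This paper establishes the following.
\begin{itemize}
\item For the model of \cite{PF} with travel delays $\kappa_{ij}$ included, we prove global, exponentially fast convergence whenever
\begin{equation}\label{eq.headline}
\max_{i,j}\kappa_{ij}<\pi\,\epsilon\,\frac{\min_j c_j}{rT}.
\end{equation}
Here $\epsilon$ is the logit parameter, $c_j$ are the capacities, $r$ is the total demand rate and $T$ the mean sojourn time.
\item With $\pi$ replaced by $1$, we prove global convergence for all sojourn distributions with finite mean, which may depend on the location.
\item We show that neither constant can be increased.
\item If drivers use the waiting time in force when they join the queue, we prove convergence with no condition on the parameters. This covers arbitrary travel times and sojourn distributions, exact minimization ($\epsilon=0$) and elastic demand, and it contains both convergence theorems of \cite{PF}.
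\end{itemize}

Several tools are borrowed. The argument has the form of an analysis by integral quadratic constraints \cite{iqc}, with multipliers of Popov and Zames--Falb type \cite{zf}. The Popov term comes from the dual function used in \cite{PF}. The treatment of sojourn distributions follows the energy method for Volterra equations with monotone kernels \cite{gls}. What is new is their combination across a network, and a choice of multipliers that loses nothing for any delay up to the critical one.

Section \ref{sec.formu} sets up the model, and Section \ref{sec.opt} leads to the main result, Theorem \ref{teo.main}. Section \ref{sec.elastic} treats elastic demand, Section \ref{sec.sharp} proves sharpness, and Section \ref{sec.concl} concludes. The two longer proofs are in the Appendices.

\subsection{Preliminaries and notation}\label{ssec.prelim}

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean product and norm, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2(\R)$. The $i$-th row of $X=(x_{ij})$ is $x^i$, and $\Delta_n$ is the unit simplex. For a measure $G$, $(G*x)(t)=\int x(t-s)\,G(ds)$. Functions of time are Borel measurable.

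For $\epsilon>0$ let $\varphi_\epsilon(y)=-\epsilon\log\sum_j e^{-y_j/\epsilon}$. Its gradient $\delta(y)\in\Delta_n$ is the logit rule. The quadratic form of $-\epsilon\nabla^2\varphi_\epsilon(y)$ at $v$ is the variance of the entries of $v$ under $\delta(y)$, which is at most $(\max_j v_j-\min_j v_j)^2/4\le |v|^2/2$. Hence $\delta$ has Lipschitz constant $1/(2\epsilon)$.

A \emph{choice model} is a continuous convex function $f$ on a nonempty compact convex set $\X\subset\R^n_+$. Its value, response and regret at prices $y\in\R^n$ are
\[
\phi(y)=\min_{x\in\X}[f(x)+\ip{y}{x}],\quad
\B(y)=\arg\min_{x\in\X}[f(x)+\ip{y}{x}],\quad
\rho(x,y)=f(x)+\ip{y}{x}-\phi(y).
\]
The regret is nonnegative, continuous, convex in $x$, and Lipschitz in $y$ uniformly over $x$. So $\B$ has a closed graph and nonempty compact convex values. The least-norm element of $\B(y)$ is a Borel function of $y$, being the pointwise limit of the continuous responses of $f+|x|^2/k$.

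\begin{lemma}\label{lem.choice}
Every choice model has the following properties.
\begin{itemize}
\item[(a)] $\ip{x-x'}{y-y'}\le0$ for $x\in\B(y)$, $x'\in\B(y')$.
\item[(b)] If $y(t)$ is Lipschitz, then for almost every $t$, $\frac{d}{dt}\phi(y(t))=\ip{\dot y(t)}{x}$ for all $x\in\B(y(t))$.
\item[(c)] If $\B$ is single-valued with Lipschitz constant $\sigma>0$, then $\rho(x,y)\ge|x-\B(y)|^2/(2\sigma)$.
\item[(d)] On a bounded interval $J$, let bounded $y_k\to y$ uniformly and let $x_k:J\to\X$ converge weakly in $L^2(J)$ to $x$. If $\int_J\rho(x_k,y_k)\,dt\to0$, then $x(t)\in\B(y(t))$ a.e.\ on $J$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
For (a), add the two optimality inequalities. For (b), take $t$ where $y$ and $\phi(y)$ are differentiable. The function $s\mapsto\rho(x,y(s))$ has a minimum at $t$, so its derivative vanishes there. For (c), integrating (b) along a segment gives
\[
f(x)+\ip{y+v}{x}\ge\phi(y+v)\ge\phi(y)+\ip{v}{\B(y)}-\tfrac{\sigma}{2}|v|^2;
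\]
now take $v=(\B(y)-x)/\sigma$. For (d), we have $\int_J\rho(x_k,y)\,dt\to0$. This functional of $x_k$ is convex and continuous on the closed convex set of $\X$-valued functions, hence weakly lower semicontinuous.
\end{IEEEproof}

\section{Dynamic model}\label{sec.formu}

There are locations $i=1,\dots,m$ and stations $j=1,\dots,n$. At time $t$, drivers at $i$ choose station $j$ at rate $x_{ij}(t)$. Station $j$ holds $q_j$ vehicles and posts the waiting time $\mu_j=w_j(q_j)$, where $w_j:\R\to\R$ is nondecreasing with Lipschitz constant $L_j>0$. We write $\mu=w(q)$ and $L=\max_jL_j$. The function used in \cite{PF}, for a station with $c_j$ chargers, is
\begin{equation}\label{eq.w}
w_j(q_j)=T(1-c_j/q_j)\ \text{ for } q_j>c_j,\qquad w_j(q_j)=0\ \text{ otherwise},
\end{equation}
with $L_j=T/c_j$.

Each location has a choice model $(\X_i,f_i)$, with associated $\phi_i,\B_i,\rho_i$. A rigid demand $r_i>0$ with travel times $\kappa_{ij}$ corresponds to
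\begin{equation}\label{eq.rigid}
\X_i=r_i\Delta_n,\qquad f_i(x)=\ip{\kappa^i}{x}+\epsilon\sum_jx_j\log(x_j/r_i).
\end{equation}
For $\epsilon>0$ this gives $\B_i(y)=r_i\delta(\kappa^i+y)$. For $\epsilon=0$ it sends the demand to the stations minimizing $\kappa_{ij}+y_j$, with ties broken arbitrarily.

A driver who chooses $j$ from $i$ reaches it $\theta_{ij}\ge0$ time units later. The choice is based on the waiting time in force $\tau_{ij}\ge0$ time units before that arrival. The vehicle then stays for a time with law $G_i$ on $(0,\infty)$, tail $\bar G_i(s)=G_i((s,\infty))$ and mean $T_i<\infty$. The dynamics are
\begin{subequations}\label{eq.dyn}
\begin{align}
q_j(t)&=\sum_i\int_0^\infty\bar G_i(s)\,x_{ij}(t-\theta_{ij}-s)\,ds, && t\in\R,\label{eq.dyn-q}\\
\mu(t)&=w(q(t)),\qquad y_{ij}(t)=\mu_j(t+\theta_{ij}-\tau_{ij}), && t\in\R,\label{eq.dyn-y}\\
x^i(t)&\in\B_i(y^i(t)), && t\ge0.\label{eq.dyn-x}
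\end{align}
\end{subequations}
A \emph{trajectory} is a bounded $X:\R\to\R_+^{m\times n}$ satisfying \eqref{eq.dyn}. Its restriction to $t<0$ is the initial history, which is arbitrary. If \eqref{eq.dyn-x} holds almost everywhere, we can correct $X$ on a null set without changing $q$. By \eqref{eq.dyn-q}, $q$ is bounded and Lipschitz, and almost everywhere
\begin{equation}\label{eq.qdot}
\dot q_j=\sum_i\zeta_{ij},\qquad\text{where}\quad \zeta_{ij}(t)=z_{ij}(t-\theta_{ij}),\quad z^i=x^i-G_i*x^i .
\end{equation}

Three cases deserve mention.
\begin{itemize}
\item \emph{Instantaneous arrival}, $\theta_{ij}=\tau_{ij}=0$. With exponential $G_i$ of mean $T$, \eqref{eq.qdot} reads $\dot q_j=\sum_ix_{ij}-q_j/T$. This is the model of \cite{PF}, and every $q(0)\in\R^n_+$ arises from some history.
\item \emph{Drivers use current postings}, $\theta_{ij}=\tau_{ij}=\kappa_{ij}$. With the same $G_i$ and logit choice we get
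\begin{equation}\label{eq.dde}
\dot q_j(t)=\sum_ir_i\,\delta_j\big(\kappa^i+w(q(t-\kappa_{ij}))\big)-\frac{q_j(t)}{T},
\end{equation}
the delay-differential equation left aside in \cite[Remark 1]{PF}. A lag in broadcasting would increase $\tau_{ij}$.
\item \emph{Drivers anticipate}, $\theta_{ij}=\kappa_{ij}$ and $\tau_{ij}=0$. A trajectory is then a dynamic user equilibrium: each driver responds to a correct forecast of the posting at arrival.
\end{itemize}

\begin{proposition}\label{prop.exist}
Every bounded nonnegative history extends to a trajectory.
\end{proposition}
\begin{IEEEproof}
The continuations to $t\ge0$ with $x^i(t)\in\X_i$ form a convex, weak* compact, metrizable subset of $L^\infty$. Map each one to the nonempty convex set of continuations that respond a.e.\ to the signals $y^i$ it generates. If $X_k\to X$ weak*, then $q_k\to q$ pointwise because $\bar G_i\in L^1$, and locally uniformly because the $q_k$ have a common Lipschitz constant. By Lemma \ref{lem.choice}(d) the map has a closed graph. The Kakutani--Fan--Glicksberg theorem \cite{glicksberg} gives a fixed point.
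\end{IEEEproof}

Trajectories need not be unique, for instance when there are ties. Our results hold for all of them.

Let $\bar\tau=\max_{i,j}\tau_{ij}$, and let $I_j$ be the set of locations $i$ that can use station $j$, meaning that $x_j>0$ for some $x\in\X_i$. We say \emph{responses are Lipschitz} if each $\B_i$ is single-valued with a Lipschitz constant $\sigma_i>0$. In that case define
\begin{equation}\label{eq.gamma}
K=\max_j\ L_j\sum_{i\in I_j}\sigma_i,\qquad \Gamma=2\bar\tau K .
\end{equation}
For \eqref{eq.w}--\eqref{eq.rigid} with $\epsilon>0$ we have $\sigma_i=r_i/(2\epsilon)$, so $\Gamma=\bar\tau\, rT/(\epsilon\min_jc_j)$ with $r=\sum_ir_i$. Thus \eqref{eq.headline} is the condition $\Gamma<\pi$ for \eqref{eq.dde}.

\section{Optimization characterization}\label{sec.opt}

The relevant convex program is
\begin{equation}\label{eq.opt}
\min\ \sum_iT_if_i(x^i)+\sum_j\int_0^{q_j}w_j(s)\,ds\qquad
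\text{subject to}\quad x^i\in\X_i,\quad q=\sum_iT_ix^i .
\end{equation}
It does not involve $\theta_{ij}$ or $\tau_{ij}$, and it depends on the sojourn laws only through their means. For \eqref{eq.w}--\eqref{eq.rigid} and $T_i=T$, it is the program of \cite{PF} with the cost multiplied by $T$.

\subsection{Equilibrium characterization}

An \emph{equilibrium} is a constant trajectory: $x^{i*}\in\B_i(\mu^*)$, $q^*=\sum_iT_ix^{i*}$ and $\mu^*=w(q^*)$. The first statement below is a routine extension of \cite[Theorem 3]{PF}.

\begin{proposition}\label{prop.eq}
Equilibria exist, and they are exactly the optima of \eqref{eq.opt}. They all have the same $\mu^*$. Moreover, for any $q\in\R^n$ and $x^i\in\B_i(w(q))$,
\begin{equation}\label{eq.errorbound}
|w(q)-\mu^*|\le L\,\Big|q-\sum_iT_ix^i\Big| .
\end{equation}
\end{proposition}
\begin{IEEEproof}
After eliminating $q$ we minimize a continuous function on a compact set. Its second term is convex and $C^1$, with gradient $T_iw(q)$ in $x^i$. The first-order optimality condition is therefore $x^i\in\B_i(w(q))$ for all $i$. Next fix an equilibrium and put $\mu=w(q)$. By Lemma \ref{lem.choice}(a),
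\[
\Big\langle\mu-\mu^*,\,q-\sum_iT_ix^i\Big\rangle\ge\ip{\mu-\mu^*}{q-q^*}\ge|\mu-\mu^*|^2/L .
\]
This gives \eqref{eq.errorbound}. Applying it to a second equilibrium shows that $\mu^*$ is unique.
\end{IEEEproof}

\begin{lemma}\label{lem.average}
If $\mu(t)\to\bar\mu$ along a trajectory, then $\bar\mu=\mu^*$, and every limit point of $\frac1N\int_0^NX(t)\,dt$ as $N\to\infty$ is optimal for \eqref{eq.opt}.
\end{lemma}
\begin{IEEEproof}
Let $\bar X$ be a limit point. Since $\rho_i(x^i(t),\bar\mu)\to0$, Jensen's inequality gives $\bar x^i\in\B_i(\bar\mu)$. By \eqref{eq.dyn-q} and dominated convergence, the averages of $q$ tend to $\bar q=\sum_iT_i\bar x^i$ along the same subsequence. The bounded function $q_j(t)$ approaches the closed interval $w_j^{-1}(\bar\mu_j)$, so $\bar q_j$ belongs to it. Hence $(\bar X,\bar q,\bar\mu)$ is an equilibrium.
\end{IEEEproof}

\subsection{Dissipation inequalities}\label{ssec.diss}

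Fix an equilibrium $(X^*,q^*,\mu^*)$. To avoid boundary terms, we first work with paths that start and end at equilibrium, and that may violate the queue equation.

A \emph{test path} is a pair $(q,X)$ on $\R$, equal to $(q^*,X^*)$ outside a bounded interval, such that $q$ is Lipschitz and $x^i(t)\in\B_i(y^i(t))$ for all $t$, with $\mu,y$ given by \eqref{eq.dyn-y}. Define $z^i,\zeta_{ij}$ from $X$ as in \eqref{eq.qdot}; these lie in $L^1\cap L^\infty$, and $\zeta_{ij}=0$ for $i\notin I_j$. Put
\[
\nu=\mu-\mu^*,\qquad \nu_{ij}(t)=\nu_j(t-\tau_{ij}),\qquad d_j=\dot q_j-\sum_i\zeta_{ij},\qquad
\mathcal{E}=\int_\R\big(|d|^2+|\nu||d|\big)\,dt .
\]
Thus $\mathcal{E}$ measures the violation of the queue equation. The dissipated quantity will be
\[
\mathcal{R}_i=\int_\R\int\rho_i\big(x^i(t-s),y^i(t)\big)\,G_i(ds)\,dt\ \ge0,
\]
the regret of decisions taken one sojourn time ago, evaluated at present prices.

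\begin{lemma}\label{lem.energy}
Every test path satisfies
\begin{equation}\label{eq.energy}
\sum_i\mathcal{R}_i=\sum_{i,j}(\nu_j-\nu_{ij},\zeta_{ij})+(\nu,d).
\end{equation}
If responses are Lipschitz, then $\mathcal{R}_i\ge\|z^i\|^2/(2\sigma_i)$. If in addition $G_i$ is exponential, then
\begin{equation}\label{eq.exp}
\mathcal{R}_i\ge\|z^i\|^2/\sigma_i\qquad\text{and}\qquad\sum_j(\dot\nu_{ij},\zeta_{ij})\le0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The function $F_i(t)=\rho_i(x^i(t),\mu^*)$ is bounded with compact support. Subtracting $\rho_i(x^i(t),y^i(t))=0$, the inner integral in $\mathcal{R}_i$ becomes $G_i*F_i-F_i-\ip{y^i-\mu^*}{z^i}$. The first two terms have the same integral over $\R$. Shifting time by $\theta_{ij}$ in each component,
\begin{equation}\label{eq.Ri}
\mathcal{R}_i=-(y^i-\mu^*,z^i)=-\sum_j(\nu_{ij},\zeta_{ij}).
\end{equation}
Also $(\nu_j,\dot q_j)=0$, since $\nu_j$ is a function of $q_j$ and $q_j$ returns to its initial value. Adding $0=\sum_{i,j}(\nu_j,\zeta_{ij})+(\nu,d)$ gives \eqref{eq.energy}.

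Let $\xi^i=x^i-x^{i*}$. For Lipschitz responses, Lemma \ref{lem.choice}(c) gives
\[
2\sigma_i\mathcal{R}_i\ge\int_\R\int|\xi^i(t)-\xi^i(t-s)|^2\,G_i(ds)\,dt=2(\xi^i,z^i).
\]
The double integral is at least $\|z^i\|^2$ by Jensen's inequality.

If $G_i$ is exponential, $\bar\xi^i=G_i*\xi^i$ vanishes at $\pm\infty$ and has derivative $z^i/T_i$. So $(\bar\xi^i,z^i)=0$ and $(\xi^i,z^i)=\|z^i\|^2$, which proves the first part of \eqref{eq.exp}. By Lemma \ref{lem.choice}(b), $\ip{\dot y^i}{\xi^i}$ is the derivative of $\phi_i(y^i)-\ip{y^i}{x^{i*}}$, so $(\dot y^i,\xi^i)=0$. Integrating by parts and using \eqref{eq.Ri},
\[
\sum_j(\dot\nu_{ij},\zeta_{ij})=(\dot y^i,z^i)=-(\dot y^i,\bar\xi^i)=\frac{(y^i-\mu^*,z^i)}{T_i}=-\frac{\mathcal{R}_i}{T_i}\le0 .
\]
\end{IEEEproof}

To reach the constant $\pi$ we also need a dynamic inequality on the station side. For $\bar\tau>0$ set
\[
\eta=\frac2\pi,\qquad \ell=\eta\bar\tau,\qquad (\mathcal{P}u)(t)=\int_0^\infty e^{-s}u(t+\ell s)\,ds,\qquad \mathcal{A}=\eta I+2(1-\eta)\mathcal{P}.
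\]
The next lemma is an inequality of Zames--Falb type \cite{zf}.

\begin{lemma}\label{lem.station}
Every test path satisfies $(\mathcal{A}\dot\nu_j,\dot q_j)\ge(\mathcal{A}\dot\nu_j,\dot\nu_j)/L_j$.
\end{lemma}
\begin{IEEEproof}
Let $v=q_j-q_j^*-\nu_j/L_j$; we must show $(\mathcal{A}\dot\nu_j,\dot v)\ge0$. We have $v=g(q_j)$ for a nondecreasing Lipschitz function $g$, so $\dot\nu_j\dot v\ge0$ a.e. This handles the term $\eta I$.

Next, $\ell\,\mathcal{P}\dot\nu_j=\mathcal{P}\nu_j-\nu_j$ and $(\nu_j,\dot v)=0$. Hence
\[
\ell\,(\mathcal{P}\dot\nu_j,\dot v)=(\mathcal{P}\nu_j,\dot v)=-(\mathcal{P}\dot\nu_j,v)=\ell^{-1}(\nu_j-\mathcal{P}\nu_j,v).
\]
Let $\Psi(p)=\int_{q_j^*}^pg\,dw_j$. Monotonicity of $g$ and $w_j$ gives $\Psi(p')-\Psi(p)\ge g(p)(w_j(p')-w_j(p))$ for all $p,p'$. Take $p=q_j(t)$, $p'=q_j(t+\ell s)$ and integrate in $t$. The left side integrates to zero, so $(\nu_j-\nu_j(\cdot+\ell s),v)\ge0$. Averaging over $s$ finishes the proof.
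\end{IEEEproof}

At frequency $\omega/\ell$, the operators $I+\ell\mathcal{A}\frac{d}{dt}$ and $I+\ell\eta\frac{d}{dt}$ have symbols $V$ and $W$, and the symbol of $\mathcal{A}$ has real part $R$, where
\[
V(\omega)=1+\ii\omega\Big(\eta+\frac{2(1-\eta)}{1-\ii\omega}\Big),\qquad W(\omega)=1+\ii\eta\omega,\qquad R(\omega)=\eta+\frac{2(1-\eta)}{1+\omega^2}.
\]

\begin{lemma}\label{lem.freq}
For $\omega\ge0$ and $0\le\psi\le\pi\omega/2$,
\begin{equation}\label{eq.freq}
|V(\omega)-e^{-\ii\psi}W(\omega)|^2\le4\omega^2R(\omega).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app.freq}. Equality holds at $\omega=1$, $\psi=\pi/2$, which corresponds to an oscillation of period $4\bar\tau$. We now combine the three lemmas.

\begin{proposition}\label{prop.coercive}
Let responses be Lipschitz. Suppose that $\Gamma<1$, or that all $G_i$ are exponential and $\Gamma<\pi$. Then there is $C$, depending only on the model, such that $\|\dot\nu\|^2\le C\mathcal{E}$ for every test path.
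\end{proposition}
\begin{IEEEproof}
Let $Z^2=\sum_{i,j}\|\zeta_{ij}\|^2/\sigma_i=\sum_i\|z^i\|^2/\sigma_i$.

Suppose first that $\Gamma<1$, and put $s_j=\sum_{i\in I_j}\|\zeta_{ij}\|$. By Cauchy--Schwarz, $\sum_jL_js_j^2\le KZ^2$. Also
\[
\|\nu_j-\nu_{ij}\|\le\bar\tau\|\dot\nu_j\|,\qquad \|\dot\nu_j\|\le L_j\|\dot q_j\|\le L_j(s_j+\|d_j\|).
\]
Lemma \ref{lem.energy} then gives
\[
\tfrac12Z^2\le\bar\tau KZ^2+\bar\tau\sqrt{KL}\,Z\|d\|+\mathcal{E}.
\]
Since $\bar\tau K=\Gamma/2<1/2$, $Z^2$ is at most a constant times $\mathcal{E}$, and so is $\|\dot\nu\|^2$.

Now let all $G_i$ be exponential and $0<\Gamma<\pi$. Put $Q_j=(\mathcal{A}\dot\nu_j,\dot\nu_j)$. As $R\ge\eta$, Plancherel's theorem gives $Q_j\ge\eta\|\dot\nu_j\|^2$. Lemmas \ref{lem.energy} and \ref{lem.station} provide
\begin{align*}
Z^2&\le\sum_{i,j}(\nu_j-\nu_{ij},\zeta_{ij})+(\nu,d),\\
0&\le-\ell\eta\sum_{i,j}(\dot\nu_{ij},\zeta_{ij}),\\
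\ell\sum_jQ_j/L_j&\le\ell\sum_{i,j}(\mathcal{A}\dot\nu_j,\zeta_{ij})+\ell(\mathcal{A}\dot\nu,d).
\end{align*}
Add them, and write $g_{ij}=(\nu_j+\ell\mathcal{A}\dot\nu_j)-(\nu_{ij}+\ell\eta\dot\nu_{ij})$. Since $\mathcal{A}$ has norm at most $2$,
\begin{equation}\label{eq.sum}
Z^2+\ell\sum_jQ_j/L_j\le\sum_j\sum_{i\in I_j}(g_{ij},\zeta_{ij})+\mathcal{E}+2\ell\|\dot\nu\|\|d\| .
\end{equation}
The map $\nu_j\mapsto g_{ij}$ has symbol $V-e^{-\ii\psi}W$ with $\psi=\omega\tau_{ij}/\ell$, and $\tau_{ij}/\ell\le\pi/2$. By Lemma \ref{lem.freq}, conjugate symmetry and Plancherel's theorem, $\|g_{ij}\|^2\le4\ell^2Q_j$. Therefore
\[
(g_{ij},\zeta_{ij})\le\|\zeta_{ij}\|^2/\sigma_i+\sigma_i\ell^2Q_j .
\]
On substitution in \eqref{eq.sum} the terms $Z^2$ cancel, leaving
\[
\ell\,(1-\ell K)\sum_jQ_j/L_j\le\mathcal{E}+2\ell\|\dot\nu\|\|d\| .
\]
Here $\ell K=\Gamma/\pi<1$ and $\sum_jQ_j/L_j\ge\eta\|\dot\nu\|^2/L$, so the claim follows.
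\end{IEEEproof}

\subsection{Convergence}\label{ssec.conv}

We can now state the main result.

\begin{theorem}\label{teo.main}
Assume one of the following:
\begin{itemize}
\item[(A)] $\bar\tau=0$;
\item[(B)] responses are Lipschitz and $\Gamma<1$;
\item[(C)] responses are Lipschitz, every $G_i$ is exponential, and $\Gamma<\pi$.
\end{itemize}
Then every trajectory of \eqref{eq.dyn} has these properties.
\begin{itemize}
\item[(i)] $\mu(t)\to\mu^*$, and every limit point of the time averages of $X$ is optimal for \eqref{eq.opt}.
\item[(ii)] If each $\B_i(\mu^*)$ is a single point, then $(X(t),q(t))$ converges to the unique optimum $(X^*,q^*)$.
\item[(iii)] If responses are Lipschitz and each $G_i$ has a finite exponential moment, then $|X(t)-X^*|+|q(t)-q^*|=O(e^{-\lambda t})$, where $\lambda>0$ depends only on the model.
\end{itemize}
\end{theorem}

The proof, in Appendix \ref{app.main}, cuts a long piece of the trajectory into a test path whose error $\mathcal{E}$ is bounded independently of the length.

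\begin{remark}
The extra hypotheses in (ii) and (iii) cannot be dropped. With $\epsilon=0$, flow may alternate forever between two equidistant uncongested stations. Even then, under \eqref{eq.w}, part (i) gives $q_j(t)\to q_j^*$ at every station with $\mu_j^*>0$. As for (iii), with rigid demand, $\theta_{ij}=0$ and an empty history we have $\sum_j(q_j^*-q_j(t))=\sum_ir_i\int_t^\infty\bar G_i$. This decays exponentially only if each $G_i$ has an exponential moment.
\end{remark}

For the undelayed equation of \cite{PF} the rate can be made explicit, and independent of $\epsilon$ and of the network. The second bound below uses the standard $\ell_1$ contraction argument for monotone flow networks; see e.g.\ \cite{como}.

\begin{proposition}\label{prop.rate}
Let $\theta_{ij}=\tau_{ij}=0$ and let all $G_i$ be exponential with mean $T$. For any choice models and $t\ge0$,
\[
\sum_j(\mu_j(t)-\mu_j^*)^2/L_j\le e^{-t/T}\sum_jL_j(q_j(0)-q_j^*)^2 .
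\]
For \eqref{eq.rigid} with $\epsilon>0$ we also have $|q(t)-q^*|_1\le e^{-t/T}|q(0)-q^*|_1$, and this exponent is optimal.
\end{proposition}
\begin{IEEEproof}
Let $u=q-q^*$, $\nu=\mu-\mu^*$ and $\beta=\sum_j\int_{q_j^*}^{q_j}(w_j(s)-\mu_j^*)\,ds$. By Lemma \ref{lem.choice}(a), $\dot\beta\le-\ip{\nu}{u}/T\le-\beta/T$. The first bound follows from $\sum_j\nu_j^2/L_j\le2\beta\le\sum_jL_ju_j^2$.

For logit choice, $\dot u=M(t)u-u/T$, where $M$ is the product of $\int_0^1\sum_i\nabla\B_i(\mu^*+s\nu)\,ds$ and $\mathrm{diag}(\nu_j/u_j)$, with $0/0=0$. This matrix has nonnegative off-diagonal entries and zero column sums. So $\frac{d}{dt}|u|_1\le-|u|_1/T$ a.e., while $\sum_ju_j$ decays exactly as $e^{-t/T}$.
\end{IEEEproof}

\section{Elastic demand}\label{sec.elastic}

In the elastic model of \cite{PF}, only a fraction $p_i(s)$ of a maximal demand $\bar r_i$ accepts a delay $s$. The demand curve comes from a continuous, strictly concave utility $U_i$ on $[0,\bar r_i]$, through $\bar r_ip_i(s)=\arg\max_{0\le r\le\bar r_i}[U_i(r)-sr]$. This is one more choice model. Take
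\[
\X_i=\{x\in\R^n_+:|x|_1\le\bar r_i\},\qquad
f_i(x)=\ip{\kappa^i}{x}+\epsilon\sum_jx_j\log\frac{x_j}{|x|_1}-U_i(|x|_1).
\]
The entropy term is the perspective of a convex function, so it is convex, and it extends continuously by zero at $x=0$. For $\epsilon>0$, minimizing first over $x/|x|_1$ and then over $|x|_1$ gives
\[
\B_i(y)=\bar r_i\,p_i\big(\varphi_\epsilon(\kappa^i+y)\big)\,\delta(\kappa^i+y),
\]
which is the routing rule of \cite[Section IV]{PF}. Case (A) of Theorem \ref{teo.main} therefore contains \cite[Theorem 12]{PF}.

If $p_i$ has Lipschitz constant $b_i$, we may take $\sigma_i=\bar r_i(b_i+1/(2\epsilon))$, because $|\delta|\le1$ and $\varphi_\epsilon$ is $1$-Lipschitz. With \eqref{eq.w}, cases (B) and (C) then apply with
\[
\Gamma=\frac{\bar\tau\,T}{\min_jc_j}\sum_i\bar r_i\Big(\frac1\epsilon+2b_i\Big).
\]

\section{Oscillations beyond the thresholds}\label{sec.sharp}

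The constants in Theorem \ref{teo.main} are optimal already for the waiting function and logit rule of \cite{PF}. Consider one location with rigid demand $r$ and two stations, with $\theta_{1j}=\tau_{1j}=\kappa_{1j}=\kappa$ and mean sojourn time $T$. Fix a load $\varrho>1$ and give both stations the function \eqref{eq.w}, with capacity $c=rT/(2\varrho)$. Then $\Gamma=2\varrho\kappa/\epsilon$, whatever the value of $T$.

\begin{theorem}\label{teo.sharp}
Fix $r,\kappa,\epsilon,\varrho$. For all sufficiently large $T$, this system has a periodic trajectory with nonconstant $\mu$ in each of the following cases:
\begin{itemize}
\item[(a)] all sojourn times equal $T$, and $\Gamma>\varrho^2$;
\item[(b)] sojourn times are exponential, and $\Gamma>\pi\varrho^2$.
\end{itemize}
Since $\varrho$ can be arbitrarily close to $1$, neither the constant $1$ in (B) nor the constant $\pi$ in (C) can be increased.
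\end{theorem}
\begin{IEEEproof}
Let $\bar q=rT/2$ and
\[
H(u)=\frac r2\tanh\frac{w_1(\bar q+u)-w_1(\bar q-u)}{2\epsilon}.
\]
This function is odd, bounded, Lipschitz, strictly increasing and smooth near $0$. We have $H'(0)=1/(\varrho\epsilon)$, so $2\kappa H'(0)=\Gamma/\varrho^2$. If a continuous periodic $u$ solves
\begin{equation}\label{eq.scalar}
u(t)=-\int_0^\infty\bar G_1(s)H(u(t-\kappa-s))\,ds,
\end{equation}
then $x^1=(r/2-H(u),\,r/2+H(u))$ is a trajectory with $q=(\bar q+u,\bar q-u)$. If $u$ is nonconstant, so is $\mu_1-\mu_2$.

(a) Let $P=T+2\kappa$ and $\omega=2\pi/P$. Let $\mathcal{C}$ be the cone of continuous, odd, $P$-periodic functions that are nonnegative on $[0,P/2]$. For $u\in\mathcal{C}$, $H(u)$ has zero integral over a period, so \eqref{eq.scalar} is equivalent to
\[
u=\mathcal{S}H(u),\qquad\text{where }(\mathcal{S}v)(t)=\int_{t-\kappa}^{t+\kappa}v(s)\,ds .
\]
The operator $\mathcal{S}$ maps $\mathcal{C}$ into itself. Indeed, for $v\in\mathcal{C}$ the primitive $\int_0^tv$ is a nondecreasing function of $-\cos\omega t$, and for $t\in[0,P/2]$
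\[
\cos\omega(t-\kappa)-\cos\omega(t+\kappa)=2\sin\omega t\,\sin\omega\kappa\ge0 .
\]
Hence $u\mapsto\mathcal{S}H(u)$ preserves the order defined by $\mathcal{C}$.

The function $\sin\omega t$ is an eigenfunction of $\mathcal{S}$, with eigenvalue $\gamma=2\sin(\omega\kappa)/\omega$. As $T\to\infty$, $\gamma\to2\kappa$, so $\gamma H'(0)>1$ for large $T$. Take $u_0=b\sin\omega t$ with $b>0$ small enough that $H(u_0)-u_0/\gamma\in\mathcal{C}$. Then $\mathcal{S}H(u_0)-u_0\in\mathcal{C}$. The iterates $u_{k+1}=\mathcal{S}H(u_k)$ thus increase on $[0,P/2]$. They are uniformly bounded and have a common Lipschitz constant, so they converge uniformly to a fixed point $u$ with $u-u_0\in\mathcal{C}$. It is nonconstant.

(b) For periodic $u$, \eqref{eq.scalar} is now equivalent to $\dot u=-u/T-H(u(t-\kappa))$. We use the following theorem of Hadeler and Tomiuk \cite{ht}. Let $\alpha>0$, and let $F$ be continuous, bounded and $C^1$ near $0$, with $uF(u)>0$ for $u\neq0$. Let $\omega_\alpha\in(\pi/2,\pi)$ solve $\omega\cot\omega=-\alpha$. If $F'(0)>(\alpha^2+\omega_\alpha^2)^{1/2}$, then $\dot u(t)=-\alpha u(t)-F(u(t-1))$ has a nonconstant periodic solution.

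Measuring time in units of $\kappa$, we have $\alpha=\kappa/T$ and $F=\kappa H$, so $F'(0)=\Gamma/(2\varrho^2)>\pi/2$. The threshold $(\alpha^2+\omega_\alpha^2)^{1/2}$ tends to $\pi/2$ as $T\to\infty$, so the theorem applies for large $T$.
\end{IEEEproof}

\begin{remark}
Travel times that are short compared with sojourn times therefore do not guarantee convergence: in these examples $\kappa/T$ is arbitrarily small. What matters is the ratio $\kappa/\epsilon$. By case (A), every trajectory of the same two-station system converges if drivers are given the waiting time at arrival instead of the current one.
\end{remark}

\section{Conclusions}\label{sec.concl}

The convex program of \cite{PF} predicts the long-run behavior of selfish EV charging well beyond the ordinary differential equation for which it was derived. Travel times, general sojourn distributions and discontinuous choices do not by themselves prevent waiting times from converging. Outdated information can, and we have found the exact universal thresholds: $\Gamma=\pi$ for exponential sojourn times and $\Gamma=1$ for arbitrary ones.

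These thresholds are sharp over the class of networks; a particular network may converge with larger $\Gamma$. We have not decided the cases of equality, nor bounded the amplitude of the oscillations. The analysis is confined to the fluid model, with postings that depend on occupation alone. A natural next question is how much of case (A) survives when forecasts are computed only from vehicles already on the road.

\appendices

\section{Proof of Lemma \ref{lem.freq}}\label{app.freq}

The case $\omega=0$ is trivial. For $\omega>0$ put $x=\omega^2$, $\vartheta_1=\arctan\omega$ and $\vartheta_2=\arctan(\eta\omega)$. Direct multiplication shows that
\[
V=\frac{1+\ii\omega}{1-\ii\omega}\,\overline W=e^{2\ii\vartheta_1}\overline W,\qquad
\operatorname{Im}V=\omega R,\qquad R=\frac{2-\eta+\eta x}{1+x}.
\]
Consequently
\begin{equation}\label{eq.sine}
|V-e^{-\ii\psi}W|^2=4(1+\eta^2x)\sin^2(\vartheta_1-\vartheta_2+\psi/2).
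\end{equation}

\emph{High frequencies.} For $x\ge9/4$,
\[
(1+x)\big[xR-(1+\eta^2x)\big]=(\eta-\eta^2)x^2-(\eta+\eta^2-1)x-1\ge0.23x^2-0.05x-1>0,
\]
so \eqref{eq.sine} gives \eqref{eq.freq}. From now on $x\le9/4$.

\emph{Reduction to the largest delay.} We have
\[
0\le\tan(\vartheta_1-\vartheta_2)=\frac{(1-\eta)\omega}{1+\eta\omega^2}\le\frac{1-\eta}{2\sqrt\eta}<\frac\pi8,\qquad \frac\psi2\le\frac{3\pi}8 .
\]
The angle in \eqref{eq.sine} thus stays in $[0,\pi/2]$, and it suffices to treat $\psi=\pi\omega/2$. Let $Y=e^{\ii\psi}\overline W$. Then
\[
|V-\overline Y|^2=|V-Y|^2+4\operatorname{Im}V\operatorname{Im}Y,\qquad
|V-Y|^2=4(1+\eta^2x)\sin^2(\pi\omega/4-\vartheta_1).
\]
Moreover $\operatorname{Im}Y=\omega(1-\Pi(x))$, where
\[
\Pi(x)=1-\frac{\sin(\pi\omega/2)}{\omega}+\eta\cos(\pi\omega/2).
\]
So \eqref{eq.freq} is equivalent to
\begin{equation}\label{eq.target}
\frac{1+\eta^2x}{R}\cdot\frac{\sin^2(\pi\omega/4-\vartheta_1)}{\omega^2}\le\Pi(x).
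\end{equation}
We compare both sides with $(x-1)^2$.

\emph{Left side.} Using $t^2/(1+t^2)\le t/2$ and $\log(1+x)\le x/\sqrt{1+x}$,
\[
\Big|\frac\pi4-\frac{\vartheta_1}\omega\Big|=|x-1|\int_0^1\frac{t^2\,dt}{(1+t^2)(1+xt^2)}
\le|x-1|\frac{\log(1+x)}{4x}\le\frac{|x-1|}{4\sqrt{1+x}} .
\]
The left side of \eqref{eq.target} is therefore at most $(x-1)^2k(x)$, with
\[
k(x)=\frac{1+\eta^2x}{16(2-\eta+\eta x)}.
\]
This function is decreasing because $\eta(2-\eta)<1$. Also $k(0)<0.046$ and $k(1)<0.044$.

\emph{Right side.} With $b=\pi/2=1/\eta$,
\[
\Pi(x)=1+\sum_{l\ge0}(-1)^lp_lx^l,\qquad p_l=\frac{b^{2l-1}(2l+1-b^2)}{(2l+1)!}.
\]
From the closed form, $\Pi(1)=\Pi'(1)=0$. The series $\Pi''(x)=\sum_{l\ge2}(-1)^ll(l-1)p_lx^{l-2}$ alternates. On $[0,9/4]$ the ratio of consecutive terms has modulus
\[
\frac{l+1}{l-1}\cdot\frac{2l+3-b^2}{2l+1-b^2}\cdot\frac{b^2x}{(2l+2)(2l+3)}\le3\cdot2\cdot\frac{5.6}{42}<1 .
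\]
Hence $\Pi''(x)\ge2p_2-6p_3x$ there, and Taylor's formula at $1$ gives
\[
\Pi(x)=(x-1)^2\int_0^1(1-t)\,\Pi''(1+t(x-1))\,dt\ge(x-1)^2\,[p_2-(2+x)p_3].
\]
We have $p_2=b^3(5-b^2)/120>0.0817$ and $p_3=b^5(7-b^2)/5040<0.0087$. The bracket therefore exceeds $0.055$ on $[0,1]$ and $0.0447$ on $[1,9/4]$. On both intervals it exceeds $k(x)$, which proves \eqref{eq.target}. \hfill\rule{1.2ex}{1.2ex}

\section{Proof of Theorem \ref{teo.main}}\label{app.main}

Fix a trajectory. Let $\xi=X-X^*$ and $h=1+\max_{i,j}(\theta_{ij}+\tau_{ij})$. Let $\Lambda_{ij}$ be the unit mass at $0$ minus $G_i$, translated by $\theta_{ij}$, so that \eqref{eq.qdot} reads $\dot q_j=\sum_i\Lambda_{ij}*\xi_{ij}$. The measure $\Lambda=\sum_{i,j}|\Lambda_{ij}|$ on $[0,\infty)$ has finite mass and finite first moment.

\subsection*{Step 1: Localization}

Take $A\ge0$ and $B>A+2h$. Let $\chi$ equal $1$ on $[A,B]$, vanish outside $(A-1,B+1)$, and interpolate linearly in between. Put $\hat q=q^*+\chi(q-q^*)$, and define $\hat y$ from $\hat q$ by \eqref{eq.dyn-y}. On $[A+h,B-h]$ we have $\hat y=y$, and we set $\hat X=X$. Outside $[A-h,B+h]$ we have $\hat y^i=\mu^*$, and we set $\hat X=X^*$. Elsewhere we take least-norm responses to $\hat y^i$.

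Then $(\hat q,\hat X)$ is a test path. With $\hat\xi=\hat X-X^*$ and $\mathbf 1$ the indicator of $[A,B]$, its residual is
\begin{equation}\label{eq.residual}
d_j(t)=\big[\dot{\hat q}_j(t)-\mathbf 1(t)\dot q_j(t)\big]
-\sum_i\int\big[\hat\xi_{ij}(t-s)-\mathbf 1(t)\xi_{ij}(t-s)\big]\Lambda_{ij}(ds).
\end{equation}
Let $D(t)=\min(|t-A|,|t-B|)$. The first bracket vanishes if $D(t)>h$. The second vanishes if $D(t)>s+h$, because then $t-s$ is farther than $h$ from $A$ and $B$, and on the same side of each as $t$. Both brackets are bounded independently of $A$ and $B$. So $|d(t)|$ is at most a constant times $\Lambda(\{s:s+h\ge D(t)\})$. This function is bounded, and its integral is at most $4\int(s+h)\Lambda(ds)$. Since $w(\hat q)$ is also uniformly bounded,
\begin{equation}\label{eq.Ebounded}
\sup_{A,B}\mathcal{E}<\infty .
\end{equation}

\subsection*{Step 2: Proof of (i) and (ii)}

Let $t_k\to\infty$. Along a subsequence, $X(t_k+\cdot)$ converges weak* in $L^\infty(\R)$ to some $\tilde X$. Denote the quantities it generates by tildes. As in Proposition \ref{prop.exist}, $q(t_k+\cdot)\to\tilde q$ locally uniformly. By Lemma \ref{lem.choice}(d), $\tilde x^i(t)\in\B_i(\tilde y^i(t))$ for almost every $t\in\R$. We claim that $\tilde\mu$ is constant.

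Under (B) or (C), Proposition \ref{prop.coercive} and \eqref{eq.Ebounded}, with $A=0$ and $B\to\infty$, give
\begin{equation}\label{eq.L2}
\int_0^\infty|\dot\mu|^2\,dt<\infty,
\end{equation}
and the claim follows.

Under (A) we have $\nu_{ij}=\nu_j$, so \eqref{eq.energy} gives $\sum_i\mathcal{R}_i\le\mathcal{E}$. Taking $A=0$ and $B\to\infty$, monotone convergence yields
\[
\int\int_h^\infty\rho_i\big(x^i(t),y^i(t+s)\big)\,dt\,G_i(ds)<\infty .
\]
The inner integral is thus finite for $G_i$-almost every $s$. For each such $s$, Lemma \ref{lem.choice}(d) gives $\tilde x^i(t-s)\in\B_i(\tilde y^i(t))$ for a.e.\ $t$. By Fubini's theorem and convexity, $(G_i*\tilde x^i)(t)\in\B_i(\tilde y^i(t))$ for a.e.\ $t$. Applying Lemma \ref{lem.choice}(b) to this response and to $\tilde x^i(t)$, we obtain $\ip{\dot{\tilde y}^i}{\tilde z^i}=0$ a.e.

Now $\dot{\tilde\mu}_j^2\le L\,\dot{\tilde\mu}_j\dot{\tilde q}_j$ a.e., and $\tilde y_{ij}(t)=\tilde\mu_j(t+\theta_{ij})$. Use \eqref{eq.qdot}, and subtract the integrals over $[-N,N]$, whose sum we have just shown to be zero:
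\begin{align*}
\frac1L\int_{-N}^N|\dot{\tilde\mu}|^2\,dt
&\le\sum_{i,j}\Big(\int_{-N-\theta_{ij}}^{N-\theta_{ij}}-\int_{-N}^N\Big)\dot{\tilde y}_{ij}\tilde z_{ij}\,dt\\
&\le C\Big(\int_{-N}^{-N+h}+\int_N^{N+h}\Big)|\dot{\tilde\mu}|\,dt,
\end{align*}
with $C$ independent of $N$. The right side is bounded, so $\dot{\tilde\mu}\in L^2(\R)$. But then the right side tends to zero as $N\to\infty$, so $\dot{\tilde\mu}=0$. This proves the claim.

Lemma \ref{lem.average}, applied to $\tilde X$, shows that $\tilde\mu\equiv\mu^*$. Hence $\mu(t_k)\to\mu^*$ along the subsequence. As $(t_k)$ was arbitrary, $\mu(t)\to\mu^*$. Applying Lemma \ref{lem.average} to $X$ completes (i). If each $\B_i(\mu^*)$ is a single point, the closed graph of $\B_i$ gives $X(t)\to X^*$. Dominated convergence in \eqref{eq.dyn-q} then gives $q(t)\to q^*$, which proves (ii).

\subsection*{Step 3: Proof of (iii)}

With Lipschitz responses, (A) is a special case of (B). So Proposition \ref{prop.coercive} and \eqref{eq.L2} are available. In this step $C$ denotes constants that depend only on the model. Choose $a>0$ with $\int e^{4as}\Lambda(ds)<\infty$; then $\bar G_i(s)\le Ce^{-4as}$. Put $M=\sup_t|\xi(t)|$ and
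\[
\Omega(t)=Me^{-at}+\int_0^\infty e^{-a|t-u|}|\dot\mu(u)|\,du .
\]
We have $\Omega(t+s)\le e^{a|s|}\Omega(t)$ for all $t,s$, and $\Omega(t)\to0$ as $t\to\infty$ by \eqref{eq.L2}. We claim that, almost everywhere on $\R$,
\begin{equation}\label{eq.major}
|q-q^*|+|\xi|+|\dot q|\le C\,\Omega .
\end{equation}

These quantities and $|\dot\mu|$ are at most $CM$ throughout, which settles $t\le0$. For $t\ge0$ consider $\Delta(t)=q(t)-\sum_iT_i\B_i(\mu(t))$, with components
\[
\Delta_j(t)=\sum_i\int_0^\infty\bar G_i(s)\big[x_{ij}(t-\theta_{ij}-s)-\B_i(\mu(t))_j\big]\,ds .
\]
The range $s>t-\theta_{ij}$ contributes at most $CMe^{-at}$. For the other $s$, \eqref{eq.dyn-x} bounds the modulus of the bracket by
\[
\sigma_i\,|y^i(t-\theta_{ij}-s)-\mu(t)|\le C\int_{|u-t|\le s+2h}|\dot\mu(u)|\,du\le Ce^{as}\Omega(t).
\]
In the last step, times $u<0$ are absorbed by the term $Me^{-at}$. So $|\Delta|\le C\Omega$. By \eqref{eq.errorbound}, $|\mu-\mu^*|\le L|\Delta|$, and therefore
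\[
|q-q^*|\le|\Delta|+\sum_iT_i\sigma_i|\mu-\mu^*|\le C\Omega .
\]
The bound on $\xi$ now follows from \eqref{eq.dyn-x}, and the bound on $\dot q$ from $|\dot q|\le\Lambda*|\xi|$. This proves \eqref{eq.major}.

Return to the test path of Step 1. By \eqref{eq.major} and the Lipschitz property of the responses, $|w(\hat q)-\mu^*|$, $|\hat\xi|$ and $|\dot{\hat q}|$ are at most $C\Omega$. Then \eqref{eq.residual} gives
\[
|d(t)|\le C\,\Omega(t)\int_{s+h\ge D(t)}e^{as}\Lambda(ds)\le C\,\Omega(t)\,e^{-3aD(t)} .
\]
Since $\Omega(t)\le e^{aD(t)}(\Omega(A)+\Omega(B))$, it follows that $\mathcal{E}\le C(\Omega(A)+\Omega(B))^2$. Apply Proposition \ref{prop.coercive}, let $B\to\infty$, and use Cauchy--Schwarz. For every $A\ge0$,
\[
\int_A^\infty|\dot\mu|^2\,du\le C\,\Omega(A)^2\le CM^2e^{-2aA}+C\int_0^\infty e^{-a|A-u|}|\dot\mu(u)|^2\,du .
\]

Let $0<\lambda\le a/4$ and $J_N=\int_0^\infty e^{2\lambda\min(u,N)}|\dot\mu(u)|^2\,du$, which is finite by \eqref{eq.L2}. Multiply the last inequality by $2\lambda e^{2\lambda A}$ and integrate over $A\in[0,N]$. On this range $A\le\min(u,N)+|A-u|$, so
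\[
J_N-J_0\le CM^2+C\lambda J_N,
\]
with $C$ independent of $\lambda$ and $N$. Choose $\lambda$ with $C\lambda\le1/2$ and let $N\to\infty$. We get $\int_0^\infty e^{2\lambda u}|\dot\mu|^2\,du<\infty$. By Cauchy--Schwarz, $\Omega(t)=O(e^{-\lambda t})$. Now \eqref{eq.major} and continuity give the same bound for $q-q^*$, and \eqref{eq.dyn-x} gives it for $X-X^*$. \hfill\rule{1.2ex}{1.2ex}

\end{document}
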